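\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

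\title[A matrix model for the ancestors]
{A matrix model for the total ancestor potential of an arbitrary singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The higher genus invariants of the simple singularities have long been
related to matrix integrals. We prove that every isolated hypersurface
singularity has a matrix model. The model has one matrix for each vertex of
a Coxeter--Dynkin diagram and finitely many single-trace and double-trace
couplings. Its correlation functions satisfy the Eynard--Orantin recursion
with values in the Milnor lattice. After analytic continuation in the
couplings, they converge in all genera to Milanov's $n$-point series, at any
given point of the miniversal deformation. The same holds for every
semi-simple Frobenius manifold with an Euler vector field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
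\tableofcontents

\section{Introduction}

The Eynard--Orantin recursion \cite{EO} comes from the large size expansion
of matrix integrals. Milanov \cite{M1} proved that it also governs
Givental's total ancestor potential of an isolated singularity (see also
\cite{DOSS}). It is natural to ask whether the reason is the same in both
cases, that is, whether the ancestor potential comes from a matrix integral.

For the simple singularities there are several such integrals. Besides the
Kontsevich model \cite{Ko} and its relatives (see \cite{AM} for type $D$),
there are the quiver models of \cite{Kos,KMMMP,DV}, with one matrix for each
vertex of a Dynkin diagram. They belong to the range of conformal dimension
at most $1$, as does the model of \cite{EY} for the projective line. Beyond
this range the monodromy group is infinite, the intersection form is
indefinite, and there is no algebraic spectral curve from which to start.
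Spectral curves on open Riemann surfaces were recently constructed in
\cite{XZ}. One can also read Givental's formula \cite{G} as a product of
Kontsevich integrals with a double-trace interaction (cf.\ \cite{AMM}), but
this interaction has infinitely many couplings and contains the whole
$R$-matrix.

The goal of this paper is to show that finitely many couplings are always
enough, provided that the matrices interact according to the Coxeter--Dynkin
diagram. We follow the proposal of \cite{M1} to replace the spectral curve by
a local system on the line. The role of algebraic geometry is played by an
$L^2$ extension theorem, which does not depend on the size of the monodromy
group.

\subsection{Preliminary notation}
Let $f$ be an isolated hypersurface singularity in an odd number of
variables, with Milnor number $N$. Fix a miniversal deformation with base a
ball $B$, and a primitive form. Let $I^{(k)}_\al(t,\la)$, $k\in\Z$, be the
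period vectors of a cycle $\al$, and let $\langle\cdots\rangle_{g,n}(t)$ be
the ancestor correlators, both as in \cite{M1}. For $n\ge1$ and $2g-2+n>0$,
the \emph{$n$-point series} are
\begin{equation}\label{npoint}
\omega^{\al_1,\dots,\al_n}_{g,n}(t;\la_1,\dots,\la_n)=
\big\langle\phi_{\al_1}(\la_1),\dots,\phi_{\al_n}(\la_n)\big\rangle_{g,n}(t),
\end{equation}
where $\phi_\al(\la)=\sum_{k\ge0}I^{(k+1)}_\al(t,\la)(-\psi)^k$. We omit the
differentials $d\la_a$. Only finitely many $k$ contribute. The correlators
are first defined for semi-simple $t$, and by \cite{M2} they extend
holomorphically to all of $B$.

Let $R_0$ be such that all critical values lie in the disk $|\la|<R_0$. For a
generic $t$, choose disjoint paths from the critical values $u_1,\dots,u_N$
to $\infty$, which outside the disk are rays $\arg\la=\vartheta_j$. They
determine a distinguished basis $\be_1,\dots,\be_N$ of vanishing cycles. Its
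intersection matrix
\[
C_{ij}=(\be_i|\be_j),\qquad C_{ii}=2,
\]
is the matrix of the Coxeter--Dynkin diagram. Fix an open sector
$\Omega\subset\{|\la|>R_0\}$ whose closure does not meet the rays. The series
\eqref{npoint} are holomorphic on $B\times\Omega^n$.

Now let $C$ be any complex symmetric $N\times N$ matrix with $C_{ii}=2$, and
let $K\geq1$. The \emph{quiver model of degree $K$} is the following weight on
$N$-tuples of Hermitian matrices $M_i$ of sizes $d_i$:
\begin{multline}\label{model}
\prod_{i<j}\det(M_i\otimes1-1\otimes M_j)^{C_{ij}}\\
\times\exp\Big(-\frac1\ep\sum_i\tr V_i(M_i)+\frac12\sum_{i,j}\sum_{k,l=0}^K
D_{ik,jl}\,\frac{\tr M_i^{k+1}}{k+1}\,\frac{\tr M_j^{l+1}}{l+1}\Big).
\end{multline}
Its \emph{couplings} are the polynomials $V_i'$ of degree at most $K$, the
symmetric matrix $D$, and the numbers $\nu_i=\ep d_i$. The integral is
defined by the Feynman expansion around $M_i=x_i\cdot1$, where $x_i$ is a
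non-degenerate critical point of $V_i$ and the $x_i$ are distinct. If $C$ is
integral, the determinant for a pair $i<j$ is a Gaussian integral over
$|C_{ij}|$ bosonic or fermionic rectangular matrices. In this case
\eqref{model} is a multi-matrix model with a polynomial action.

The force acting on an eigenvalue of $M_i$ placed at $\la$ is
\[
J_i(\la)=\ep\sum_jC_{ij}\tr\frac1{\la-M_j}-V_i'(\la)
+\ep\sum_{j,k,l}D_{ik,jl}\,\la^k\,\frac{\tr M_j^{l+1}}{l+1}.
\]
Its cumulants have the usual genus expansion (see \cite{BEO,Bo})
\[
\big\langle J_{i_1}(\la_1)\cdots J_{i_n}(\la_n)\big\rangle_c
=\sum_{g\ge0}\ep^{2g-2+2n}\,W_{g,n}^{i_1,\dots,i_n}(\la_1,\dots,\la_n).
\]
The \emph{correlation functions} $W_{g,n}$ are formal power series in
$\nu_1,\dots,\nu_N$. Their coefficients are polynomials in the $\la_a$ and the
$(\la_a-x_j)^{-1}$.

\subsection{Statement of the results}
The first result describes the analytic continuation of the model in its
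couplings.

\begin{theorem}\label{t1}
Let $K\ge2N$. There is a connected complex manifold $\cP_K$, with a
meromorphic map to the space of couplings, which has the following
properties.
\begin{enumerate}
\item[(a)] The points of $\cP_K$ are initial data for the Eynard--Orantin
recursion, with $2N$ branch points and with monodromy generated by the
reflections defined by $C$. The resulting functions $\omega_{g,n}$ depend
holomorphically on the point.
\item[(b)] On a non-empty open subset of $\cP_K$ the map is an open
embedding, the series $W_{g,n}$ converge, and
$W^{i_1,\dots,i_n}_{g,n}=\omega_{g,n}^{\be_{i_1},\dots,\be_{i_n}}$ for
$2g-2+n>0$.
\end{enumerate}
\end{theorem}

The validity of the recursion for models of this kind is due to Borot, Eynard
and Orantin \cite{BEO}. We include a proof because we need an exact
description of the initial data that occur. By Theorem \ref{t1} we may speak
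about the couplings and the correlation functions $W_{g,n}(\pi)$ at a point
$\pi\in\cP_K$. Our main result is the following.

\begin{theorem}\label{t2}
Let $f$ be any isolated hypersurface singularity, with any primitive form,
and let $C$ be the intersection matrix of a distinguished basis. There is an
integer $K$ with the following property. For every $t\in B$ there is a
sequence $\pi_s\in\cP_K$ of points with finite couplings such that
\[
\lim_{s\to\infty}W_{g,n}^{i_1,\dots,i_n}(\pi_s;\la_1,\dots,\la_n)
=\omega_{g,n}^{\be_{i_1},\dots,\be_{i_n}}(t;\la_1,\dots,\la_n),
\]
locally uniformly on $\Omega^n$, for all $g\geq 0$ and $n\ge1$ with
$2g-2+n>0$.
\end{theorem}

The point is that $K$ does not depend on $g$, $n$ or $t$. One family of matrix
models, with finitely many parameters, gives all genera over the whole
deformation space, including the singularity $t=0$ itself. The limit is an
edge scaling limit. The eigenvalues of $M_j$ occupy an arc, one end of which
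tends to the critical value $u_j$, while the other end goes to $\infty$.

The proof uses only the Frobenius structure, so it gives also the following.

\begin{theorem}\label{t3}
Let $t$ be a point of a Frobenius manifold with an Euler vector field at which
the canonical coordinates are pairwise distinct. Define $C$ by formula
\eqref{cartan} below. Then, for some $K$, the $n$-point series at $t$ are
limits of correlation functions of the quiver model of degree $K$, as in
Theorem \ref{t2}.
\end{theorem}

There is no condition on the spectrum or on the monodromy. By Teleman's
theorem \cite{Te}, this applies to the ancestor Gromov--Witten invariants of
any variety whose quantum cohomology is convergent and semi-simple.

The idea of allowing double-trace terms comes from physics. Klebanov \cite{Kl}
used them to pass to the other branch of the gravitational dressing of an
operator. Here they adjust the finitely many modes of the propagator which are
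not fixed by the monodromy.

Let us say what is not proved. The limit is taken in each genus, after
analytic continuation in the couplings. We do not prove asymptotics of
convergent integrals in the scaling region. We do not claim that the couplings
of $\pi_s$ converge, we do not find the smallest $K$, and we do not decide for
which singularities one can take $D=0$.

\section{Frobenius structures and period vectors}\label{sec:frob}

The facts in this section are known (see \cite{Du,M1,M2}). We recall the
proofs in order to fix the normalization.

Let $B$ be a Frobenius manifold of dimension $N$, with pairing $(\ ,\ )$, unit
$\one$, Euler field $E$, and skew-symmetric grading operator $\theta$. Let
$B^\circ\subset B$ be the set of points at which the eigenvalues
$u_1,\dots,u_N$ of $E\bullet$ are distinct. They are local coordinates on
$B^\circ$. Let $e_j$ be the corresponding orthonormal eigenvectors.

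\subsection{The monodromy}
For $t\in B^\circ$ and each $j$ there are period vectors $I^{(k)}_{\be_j}$
which satisfy $\partial_\la I^{(k)}=I^{(k+1)}$ and
\begin{equation}\label{ode}
(\la-E\bullet)I^{(k+1)}=(\theta-k-\tfrac12)I^{(k)},\qquad
\partial_vI^{(k)}=-v\bullet I^{(k+1)}
\end{equation}
for flat vector fields $v$. The product $(\la-u_j)^{k+1/2}I^{(k)}_{\be_j}$ is
holomorphic at $u_j$, and for $k=0$ its value there is $\sqrt2\,e_j$. For a
singularity these are the periods of the vanishing cycles
\cite[Lemmas 2.3 and 2.4]{M1}.

Cut the plane along disjoint paths from the $u_j$ to $\infty$, and fix a branch
of $I_{\be_j}$ on the complement. Extend the notation $I^{(k)}_\al$ by
linearity to $\al\in\h:=\bigoplus_j\C\be_j$, and put
\begin{equation}\label{cartan}
(\al|\al')=\big(I^{(0)}_\al,(\la-E\bullet)I^{(0)}_{\al'}\big),\qquad
C_{ij}=(\be_i|\be_j).
\end{equation}

\begin{lemma}\label{monodromy}
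The form \eqref{cartan} is symmetric and independent of $\la$, and
$C_{jj}=2$. For all $k$ and $\al$, the difference
$I^{(k)}_\al-\frac12(\al|\be_j)I^{(k)}_{\be_j}$ is holomorphic at $u_j$.
\end{lemma}

\begin{proof}
The derivative of \eqref{cartan} vanishes by \eqref{ode}, since $\theta$ is
skew-symmetric. The expansion at $u_j$ gives $C_{jj}=2$. The system
\eqref{ode} for $I^{(0)}$ is Fuchsian, and its residue at $u_j$ has rank $1$
and trace $-\frac12$. Hence $I^{(0)}_\al=cI^{(0)}_{\be_j}+I$, where $I$ is a
holomorphic solution. The pairing \eqref{cartan} of $I$ with $I^{(0)}_{\be_j}$
is constant and changes sign around $u_j$. So it vanishes, and
$c=\frac12(\al|\be_j)$. The other values of $k$ follow by differentiation and
integration.
\end{proof}

Thus the monodromy around $u_j$ is the reflection
$\sigma_j(\al)=\al-(\al|\be_j)\be_j$. By \eqref{ode} the matrix $C$ does not
change when $t$ and the cuts move continuously. For a singularity it is the
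intersection matrix, by the Picard--Lefschetz formula.

\subsection{The propagator}
The recursion in \cite{M1} is built from
\begin{align}
y^t_\al(\la)&=\big(I^{(-1)}_\al(t,\la),\one\big),\label{yt}\\
P^t_{\al\be}(\la,\mu)&=\sum_{k\ge0}(-1)^{k+1}
\big(I^{(k+1)}_\al(t,\la),I^{(-k)}_\be(t,\mu)\big).\label{Pt}
\end{align}
Here $\be=\be_j$, and the sum is a series in $(\mu-u_j)^{1/2}$.

\begin{lemma}\label{propagator}
Put $S^t_{\al\be}(\la,\mu)=\big(I^{(0)}_\al(\la),(\mu-E\bullet)I^{(0)}_\be(\mu)\big)$.
Then
\begin{equation}\label{closed}
P^t_{\al\be}(\la,\mu)=\partial_\mu\,\frac{S^t_{\al\be}(\la,\mu)}{\la-\mu}.
\end{equation}
The right-hand side is defined for all $\al,\be\in\h$, and it is symmetric
under $(\al,\la)\leftrightarrow(\be,\mu)$.
\end{lemma}

\begin{proof}
We have $P^t=\partial_\mu\sum_{k\geq0}(-1)^{k+1}T_k$, where
$T_k=(I_\al^{(k+1)}(\la),I^{(-k-1)}_\be(\mu))$. By \eqref{ode},
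\[
(\la-\mu)T_k=-A_k-A_{k+1},\qquad
A_k=\big(I^{(k)}_\al(\la),(\theta+k+\tfrac12)I^{(-k-1)}_\be(\mu)\big).
\]
The sum telescopes to $A_0/(\la-\mu)$, and $A_0=S^t_{\al\be}$. The symmetry
follows from
\[
(\la-\mu)^2P^t_{\al\be}=\Big(I^{(0)}_\al(\la),
\big(\tfrac{\la+\mu}2-E\bullet+(\la-\mu)\theta\big)I^{(0)}_\be(\mu)\Big).
\qedhere
\]
\end{proof}

\section{The Eynard--Orantin recursion}\label{sec:EO}

From now on $C$ is fixed, and $\h$ has the form $(\be_i|\be_j)=C_{ij}$. The
form may be degenerate.

\subsection{Forms and kernels}
A \emph{system of cuts} consists of disjoint smooth simple arcs
$\gamma_1,\dots,\gamma_N$ in $\C$. Either each $\gamma_j$ joins two points
$a_j$ and $b_j$, or each $\gamma_j$ joins a point to $\infty$. By an
\emph{endpoint} we mean a finite one.

Consider functions $\phi_\al(\la)$ on the cut plane which are linear in
$\al\in\h$, and such that $\phi_\al$ continues across $\gamma_j$ to
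$\phi_{\sigma_j\al}$. They are the sections of a flat bundle of rank $N$ on the
complement of the endpoints. We extend it to two vector bundles
$\F_0\subset\F$ on $\C$. Near an endpoint $e$ of $\gamma_j$, we require in both
cases that $\phi_\al$ be holomorphic for $\al\perp\be_j$. We require also that
\[
\phi_{\be_j}\in(\la-e)^{-1/2}\mathcal O_e\quad\text{for }\F,\qquad
\phi_{\be_j}\in(\la-e)^{1/2}\mathcal O_e\quad\text{for }\F_0.
\]
The derivative $\partial_\la$ maps $\F_0$ to $\F$. The dual bundle $\F^\vee$ is
spanned near $e$ by $\be_j^\perp$ and $(\la-e)^{1/2}\be_j$. Hence the bilinear
form defines a holomorphic map $\F^\vee\to\F_0$.

A local holomorphic section $S$ of $\F\boxtimes\F_0$ is called
\emph{reproducing} if $S_{\al\be}(\la,\la)=(\al|\be)$. For such $S$ put
\[
\delta S=\partial_\mu\,\frac{S(\la,\mu)}{\la-\mu}.
\]
The difference of two reproducing sections is divisible by $\la-\mu$. So the
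polar part of $\delta S$, as a section of $\F\boxtimes\F$, does not depend on
$S$.

\begin{definition}
A \emph{kernel} is a symmetric meromorphic section $P$ of $\F\boxtimes\F$ on
$\C^2$ which is holomorphic off the diagonal, and has the polar part of
$\delta S$ along the diagonal.
\end{definition}

Away from the endpoints we can take $S=(\al|\be)$, and the polar part is
$(\al|\be)/(\la-\mu)^2$. Near an endpoint $e$ of $\gamma_j$ we use the
decomposition $\h=\C\be_j\oplus\be_j^\perp$. On the second summand we take the
same $S$. On the first one we take
\begin{equation}\label{localkernel}
S_{\be_j\be_j}=2\,\frac{(\mu-e)^{1/2}}{(\la-e)^{1/2}},\qquad
\delta S_{\be_j\be_j}=\frac{\la+\mu-2e}{(\la-e)^{1/2}(\mu-e)^{1/2}(\la-\mu)^2}.
\end{equation}
These local models are symmetric. Therefore the symmetrization $\Sym\delta S$
is a kernel for every global reproducing section $S$.

\subsection{The recursion}
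\emph{Initial data} consist of a system of cuts, a kernel $P$, and a global
section $y$ of $\F_0$ such that $y_{\be_j}/(\la-e)^{1/2}$ does not vanish at
any endpoint $e$ of $\gamma_j$. Put $\omega_{0,1}=y$ and $\omega_{0,2}=P$. For
$2g-1+n>0$ and $I=\{1,\dots,n\}$ define
\begin{equation}\label{rec}
\omega^{\al,\al_I}_{g,n+1}(\mu,\la_I)=-\frac14\sum_e\Res_{\la=e}
\frac{\int_e^\la P_{\al\be}(\mu,\la')\,d\la'}{y_\be(\la)}\,
Q^\be_{g,n}(\la,\la_I)\,d\la.
\end{equation}
The sum is over all endpoints, $\be=\be_j$ when $e\in\gamma_j$, and
\[
Q^\be_{g,n}=\omega^{\be,\be,\al_I}_{g-1,n+2}(\la,\la,\la_I)+
\sideset{}{'}\sum_{\substack{g'+g''=g\\I'\sqcup I''=I}}
\omega^{\be,\al_{I'}}_{g',|I'|+1}(\la,\la_{I'})\,
\omega^{\be,\al_{I''}}_{g'',|I''|+1}(\la,\la_{I''}).
\]
The prime excludes the terms containing $\omega_{0,1}$. The symbol
$\omega^{\be,\be}_{0,2}(\la,\la)$ denotes the value of
$P_{\be\be}-2/(\la-\mu)^2$ at $\mu=\la$.

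By Lemmas \ref{monodromy} and \ref{propagator}, the pair $(y^t,P^t)$ gives
initial data, with cuts going from the $u_j$ to $\infty$. Note that
$(e_j,\one)\neq0$. In our notation the main result of \cite{M1} is the
following.

\begin{theorem}[{\cite[Theorem 1.2 and Corollary 1.3]{M1}}]\label{milanov}
For $t\in B^\circ$, the recursion \eqref{rec} with initial data $(y^t,P^t)$
gives the $n$-point series \eqref{npoint}.
\end{theorem}

To check the constant, take $A_1$ with $u=0$. Then $y=2\sqrt2\,\la^{1/2}$ and
$Q_{1,0}=1/(4\la^2)$, so \eqref{rec} gives
$\omega_{1,1}=-\mu^{-5/2}/(16\sqrt2)=-I^{(2)}/24$.

Denote by $\xi^{e,k}_\al(\mu)$, $k\geq0$, the coefficient of $(\la-e)^{k-1/2}$
in $P_{\al\be_j}(\mu,\la)$, where $e$ is an endpoint of $\gamma_j$. As a
function of its first argument, \eqref{rec} is a finite linear combination of
the $\xi^{e,k}$. If $\al\perp\be_i$, then $\xi^{e,k}_\al$ is holomorphic near
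$\gamma_i$.

\begin{lemma}\label{loop}
Let $\be=\be_j$. The functions $y_\be^2$, $y_\be(\la)P_{\be\al}(\la,\mu)$ and
\[
2y_\be(\la)\,\omega^{\be,\al_I}_{g,n+1}(\la,\la_I)+Q^\be_{g,n}(\la,\la_I)
\]
are holomorphic in $\la$ near $\gamma_j$, when the other arguments are off
the cuts.
\end{lemma}

\begin{proof}
They are unchanged when $\la$ crosses $\gamma_j$, so we need only consider an
endpoint $e$. The first two are bounded there. By \eqref{localkernel},
\[
\int_e^\la P_{\be\be}(\mu,\la')\,d\la'
=2\sum_{k\ge0}(\la-e)^{k+1/2}(\mu-e)^{-k-3/2}+\cdots,
\]
where the omitted terms are $O((\mu-e)^{-1/2})$. Hence \eqref{rec} gives
\[
\omega^{\be,\al_I}_{g,n+1}=-\frac{Q^\be_{g,n}}{2y_\be}+O\big((\la-e)^{-1/2}\big),
\]
and the third function is bounded as well.
\end{proof}

\subsection{The space of initial data}\label{sec:space}
In the rest of this section the cuts are compact. Let $\cC$ be the space of
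systems of cuts, up to isotopy with fixed endpoints. It is a covering of the
space of configurations $(a_j,b_j)$. It is connected, because the arcs can be
shrunk and then moved freely.

The flat bundle is trivial near $\infty$. We say that a section has
\emph{degree} at most $K$ if it is $O(\la^K)$ there, and we denote by $\F(K)$
and $\F_0(K)$ the corresponding bundles on $\PP^1$. A kernel has degree at most
$K$ if its poles along $\la=\infty$ and $\mu=\infty$ have order at most $K$.

Let $\Gamma_j$ be a small positive contour around $\gamma_j$. For $k\geq0$, let
$p_{jk}[\phi]$ be the coefficient of $\la^k$ in the expansion of
$\phi_{\be_j}$ at $\infty$, and put
\[
\nu_j[\phi]=\frac1{4\pi\ii}\oint_{\Gamma_j}\phi_{\be_j}\,d\la,\qquad
\tau_{jk}[\phi]=\frac1{4\pi\ii}\oint_{\Gamma_j}
\frac{\la^{k+1}}{k+1}\,\phi_{\be_j}\,d\la .
\]
We call the $\nu_j[\phi]$ the \emph{periods} of $\phi$.

A kernel has no residue on the diagonal. So if we apply $p_{jk}$ or $\nu_j$ to
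one argument of a kernel of finite degree, we get a holomorphic section of
$\F$ in the other argument. The result of applying such functionals to both
arguments does not depend on their order. A kernel is \emph{normalized} if its
periods vanish.

The section $\prod_j((\la-a_j)(\la-b_j))^{-1/2}$ trivializes $\det\F$ on $\C$.
Hence $\F(K)$ has degree $N(K+1)$ and Euler characteristic $N(K+2)$. Call a
point of $\cC$ \emph{regular} if the map
\begin{equation}\label{pnu}
(p,\nu)\colon H^0(\F(K))\to\C^{N(K+1)}\oplus\C^N
\end{equation}
is injective. The kernel of this map does not depend on $K\ge0$. At a regular
point \eqref{pnu} is bijective, and $H^1(\F(K))=0$, for all $K\ge0$. Locally on
$\cC$ and for large $K$, \eqref{pnu} is a map between vector bundles of equal
rank. So the non-regular points form an analytic subset. We shall see in
Section \ref{sec:proof1} that it is not all of $\cC$.

At a regular point there is a unique normalized kernel $P^{\rm can}$ of finite
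degree which is annihilated by all $p_{jk}$. Indeed, a global reproducing
section of finite degree exists by Serre's vanishing theorem, and it gives a
kernel $P$. Let $\varpi\phi$ be the holomorphic section which has the same $p$
and $\nu$ as $\phi$. Then $P^{\rm can}=(1-\varpi)\otimes(1-\varpi)P$. The
construction works in families. The normalized kernels of degree at most $K$
form the affine space $P^{\rm can}+\Sym^2H_K$, where
\[
H_K=\{\phi\in H^0(\F(K)):\nu[\phi]=0\},\qquad\dim H_K=N(K+1).
\]

Let $K\ge2N$. Multiplication by $\prod_e(\la-e)$ embeds $\F(K-2N)$ into
$\F_0(K)$ with torsion cokernel. Hence at a regular point $H^1(\F_0(K))=0$ and
$\dim H^0(\F_0(K))=NK$.

\begin{definition}
$\cP_K$ is the set of initial data over the regular points of $\cC$ for which
$y$ and $P$ have degree at most $K$ and $P$ is normalized.
\end{definition}

This is the complement of an analytic subset in a vector bundle over a
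connected base. So $\cP_K$ is a connected manifold, and part (a) of Theorem
\ref{t1} holds by construction. Its dimension is
\[
2N+NK+\binom{N(K+1)+1}{2},
\]
which equals the number of couplings in \eqref{model}.

\section{The matrix model}\label{sec:model}

\subsection{The loop equations}
Let $G=(G_1,\dots,G_N)$, where $G_j$ is holomorphic outside a small
neighborhood of $x_j$ and vanishes at $\infty$. Put
\[
(\J G)_i=\sum_jC_{ij}G_j+\sum_{j,k,l}D_{ik,jl}\,\la^k\,
\frac1{2\pi\ii}\oint\frac{x^{l+1}}{l+1}\,G_j(x)\,dx.
\]
For $G_j=\ep\tr(\la-M_j)^{-1}$ we have $J=\J G-V'$. Write $J_i=2G_i+r_i$, so
that $r_i$ is regular at $x_i$. Let $[\ \cdot\ ]_i$ denote the principal part
at $\la=x_i$.

Integration by parts along the vector field $\sum_a(\la-z_a)^{-1}\partial/\partial z_a$,
where the $z_a$ are the eigenvalues of $M_i$, gives
$\langle G_i^2+[G_ir_i]_i\rangle=0$. This is the same as
\begin{equation}\label{SD}
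\big[\langle J_i(\la)^2\rangle\big]_i=0 .
\end{equation}
Multiply the weight by $\exp(s\,\ep^{-2}J_j(\mu))$. This amounts to a change of
the potentials, under which $J_i(\la)$ is replaced by
$J_i(\la)+s\,\Delta_{ij}(\la,\mu)$, where
\[
\Delta_{ij}(\la,\mu)=\frac{C_{ij}}{(\la-\mu)^2}+\sum_{k,l}D_{ik,jl}\,\la^k\mu^l.
\]
Put $y=W_{0,1}$, $P=W_{0,2}+\Delta$, and $\omega_{g,n}=W_{g,n}$ in the other
cases, and identify the index $i$ with $\be_i$. Differentiating \eqref{SD} in
several such sources we get
\begin{equation}\label{hierarchy}
[y_i^2]_i=0,\qquad[y_iP_{ij}]_i=0,\qquad
\big[2y_i\,\omega^{i,\al_I}_{g,n+1}+Q^i_{g,n}\big]_i=0 .
\end{equation}
Since $\ep\tr1=\nu_j$ is not random, the unknowns have the following form as
functions of the first argument:
\begin{equation}\label{shape}
y=\J G-V',\qquad P=\J G+\Delta,\qquad\omega_{g,n+1}=\J G .
\end{equation}
Each unknown has its own $G$. The coefficient of $\la^{-1}$ in $G_j$ is $\nu_j$
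in the first case and $0$ in the others.

We solve these equations near the Gaussian point
\[
V_i'=\la-x_i^0,\quad x_i^0=10\,i,\qquad D=0,\qquad\nu=0 .
\]
For $1\le\rho\le2$, let $\B^\rho$ be the Banach space of tuples
$G_i=\sum_{k\ge1}c_{ik}(\la-x_i^0)^{-k}$ with $\sum|c_{ik}|\rho^{-k}<\infty$.
Let $\B^\rho_0$ be the subspace where all $c_{i1}=0$. We now read $[\ \cdot\ ]_i$
as the negative part of the Laurent series on the circle $|\la-x^0_i|=\rho$.
The linearization of the first equation in \eqref{hierarchy} is
\[
\K\colon\B^\rho_0\to\B^\rho,\qquad(\K G)_i=[2y_i(\J G)_i]_i .
\]
At the Gaussian point $(\K G)_i=-4(\la-x_i^0)G_i$, which is an isomorphism.

By the implicit function theorem in $\B^1$, for couplings in a small
neighborhood $\mathcal U$ of the Gaussian point the first equation has a unique
small solution, holomorphic in the couplings. After shrinking $\mathcal U$, the
operator $\K$ is invertible for all $1\le\rho\le2$.

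Each of the remaining equations says that $\K G$ equals an expression in the
unknowns with smaller $2g+n$. We solve it on the circles of radius
$\rho\in(1,2]$, with the other arguments outside these circles. By induction,
\eqref{hierarchy} and \eqref{shape} have a unique solution with the given $y$
which is holomorphic outside the closed unit disks around the $x_i^0$, apart
from the pole of $\Delta$. It depends holomorphically on the couplings in
$\mathcal U$.

The invertibility of $\K$ gives uniqueness also among formal power series in
$\nu$. Hence the series $W_{g,n}$ are the Taylor series of this solution. In
particular they converge, if $\mathcal U$ is a polydisk.

\subsection{The couplings}\label{sec:couplings}
We now attach couplings to a point of $\cP_K$. Suppose that $\phi$ is a
meromorphic section of $\F$ of degree at most $K$, with poles only at the
endpoints, and that $\phi_\al$ is holomorphic near $\gamma_j$ whenever
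$\al\perp\be_j$. Put
\[
G_j(\la)=\frac1{4\pi\ii}\oint_{\Gamma_j}\frac{\phi_{\be_j}(x)}{\la-x}\,dx .
\]
Both $\phi_{\be_j}-2G_j$ and $\phi_{\be_i}-\frac12C_{ij}\phi_{\be_j}$ are
holomorphic near $\gamma_j$. By Liouville's theorem,
\begin{equation}\label{cauchy}
\phi_{\be_i}=\sum_jC_{ij}G_j+\sum_kp_{ik}[\phi]\,\la^k .
\end{equation}
So $\phi=\J G$ if and only if $p[\phi]=D\,\tau[\phi]$. Formula \eqref{cauchy}
holds also for $\phi=P(\,\cdot\,,\mu)$, if we add the double pole to the
right-hand side.

Let $a,b$ run over the pairs $(j,k)$ with $0\le k\le K$. Applying the
functionals to the first argument of $P$, put
\[
\mathbf p_{jk,\al}(\mu)=p_{jk}[P_{\cdot\,\al}(\,\cdot\,,\mu)],\qquad
\mathbf t_{jk,\al}(\mu)=\tau_{jk}[P_{\cdot\,\al}(\,\cdot\,,\mu)]+\al_j\,\mu^k .
\]
Here $\al=\sum\al_j\be_j$, and $\mu$ is outside $\Gamma_j$. Clearly
$\mathbf p_a\in H_K$. When $\mu$ moves inside $\Gamma_j$ we cross the double
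pole, and the continuation of $\mathbf t_{jk,\al}$ is
\begin{equation}\label{inside}
\tau_{jk}[P_{\cdot\,\al}(\,\cdot\,,\mu)]+\big(\al_j-\tfrac12(\al|\be_j)\big)\mu^k .
\end{equation}
The second term vanishes for $\al=\be_j$, while $\al_j\mu^k$ vanishes for
$\al=\be_i$ with $i\neq j$. Therefore $\mathbf t_a$ is a holomorphic section of
$\F$. Its periods vanish since $P$ is normalized, so $\mathbf t_a\in H_K$.

Define matrices
\[
X_{ab}=p_b[\mathbf p_a],\qquad Y_{ab}=\tau_b[\mathbf p_a],\qquad
Z_{ab}=\tau_b[\mathbf t_a].
\]
By the symmetry of $P$, the matrices $X$ and $Z$ are symmetric and
$p_b[\mathbf t_a]=\delta_{ab}+Y_{ba}$. In the case of $Z$ one has to exchange
two nested contours. This changes the result by the contour integral of a
polynomial, which is zero.

Suppose that $\det(1+Y)\neq0$. Then the $\mathbf t_a$ form a basis of $H_K$, and
we define $D$ by
\begin{equation}\label{defD}
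\mathbf p_a=\sum_bD_{ab}\,\mathbf t_b .
\end{equation}
Applying $p$ and $\tau$ gives $X=D(1+Y^T)$ and $Y=DZ$. Hence $D=X-DZD^T$ is
symmetric. Finally put
\[
\nu_j=\nu_j[y],\qquad V_i'(\la)=\sum_k\big(D\,\tau[y]-p[y]\big)_{ik}\,\la^k .
\]
If $P=P^{\rm can}$, then $Y=0$ and $D=0$. So we have defined a meromorphic map
from $\cP_K$ to the space of couplings.

\begin{lemma}\label{solves}
For these couplings, the functions $y$, $P$ and \eqref{rec} have the form
\eqref{shape}.
\end{lemma}

\begin{proof}
For $y$ and $P$ this follows from \eqref{cauchy} and the definitions of $V'$
and $D$. Take the component $\al=\be_j$ of \eqref{defD} and expand it at an
endpoint $e$ of $\gamma_j$. By \eqref{inside} we get
$p[\xi^{e,k}]=D\,\tau[\xi^{e,k}]$. The periods of $\xi^{e,k}$ vanish, because
$P$ is normalized. The functions \eqref{rec} are linear combinations of the
$\xi^{e,k}$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{sec:proof1}
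Take Gaussian potentials, $D=0$, and small $\nu_i\neq0$. The function $y_i^2$
extends holomorphically to the unit disk around $x_i^0$, and it is close to
$(\la-x_i^0)^2$. By Rouch\'e's theorem it has two zeros $a_i,b_i$ there. They
are distinct, since otherwise $y_i$ would be holomorphic and $\nu_i$ would
vanish. Let $\gamma_i$ be the segment $[a_i,b_i]$.

Then $G_i=\frac12(y_i-r_i)$ continues to $\C\setminus\gamma_i$, and $y_i$
changes sign across $\gamma_i$. If $\al\perp\be_i$, then $y_\al$ does not
contain $G_i$, so it is holomorphic near $\gamma_i$. Thus $y$ is a section of
$\F_0$, and it satisfies the non-vanishing condition at the endpoints.

This system of cuts is regular. Indeed, let $\phi$ be in the kernel of
\eqref{pnu}. By \eqref{cauchy} we have $\phi=\J G$ with $G\in\B^1_0$. The
product $y_i\phi_{\be_i}$ is holomorphic in the $i$-th disk. So $\K G=0$, and
$\phi=0$.

We have found a point $(y,P^{\rm can})\in\cP_K$. At all nearby points the cuts
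lie in the unit disks, the couplings lie in $\mathcal U$, and the tuple $G$
attached to $y$ is small. By Lemmas \ref{loop} and \ref{solves}, the functions
$y$, $P$, $\omega_{g,n}$ satisfy \eqref{hierarchy} and \eqref{shape}. By
uniqueness they are given by the series $W_{g,n}$.

In particular the couplings determine $y$ and $P$. So the map to the space of
couplings is injective near our point. The dimensions are equal, hence it is
an open embedding there. \qed

\section{The scaling limit}\label{sec:limit}

Let $B$ be a Frobenius manifold which is a ball, such that $B^\circ$ is
non-empty and $|u_j|<R_0$ on $B$. Fix cuts at one point of $B^\circ$, and a
sector $\Omega$, as in the introduction. We transport the cuts to every point
of the universal cover of $B^\circ$, keeping them fixed for $|\la|\ge R_0$. By
\eqref{ode}, the period vectors on $\Omega$ obtained in this way are
restrictions of holomorphic functions on $B\times\Omega$.

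For a large integer $L$, terminate the $j$-th cut at the point
\[
b_j=L\zeta_j,\qquad\zeta_j=e^{\ii\vartheta_j}.
\]
We get a point of $\cC$ with $a_j=u_j$. A proper analytic subset of $\cC$ meets
the set $\{|b_1|=\dots=|b_N|=L\}$ in a set of measure zero. Hence, after a
small change of the angles $\vartheta_j$, for almost all $t$ our point is
regular for all $L$. We fix such angles.

\begin{proposition}\label{main}
There is an integer $K$ with the following property. For almost all $t$ and
all large $L$ there are points $\pi_L\in\cP_K$ with the above cuts, such that
$\omega_{g,n}(\pi_L)\to\omega_{g,n}(t)$ as $L\to\infty$, locally uniformly off
the cuts, whenever $2g-2+n>0$.
\end{proposition}

We use the coordinate $w=\la/L$ along with $\la$. On $|w|<1$ the bundles $\F$
and $\F_0$ coincide with those of the infinite cuts. On $|w|>R_0/L$, written in
the coordinate $w$, they depend neither on $t$ nor on $L$. We have to
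approximate $y^t$ and $P^t$ by global objects whose degree stays bounded as
$L\to\infty$.

\subsection{A metric with bounded total curvature}
Let $\G$ be one of $\F$ and $\F_0$. On $R_0<|\la|<L$ choose a single-valued
frame $\Phi_\infty$, of the form (flat frame)$\,\cdot\,\la^\Lambda$. The matrix
$\Lambda$ depends only on $C$ and the order of the rays. In the coordinate $w$,
the frame $\Phi_\infty L^{-\Lambda}$ does not depend on $L$.

The frame $\Phi_\infty$ extends the bundle of the infinite cuts to $\PP^1$. By
the Birkhoff--Grothendieck theorem, that bundle has a frame on $\C$ of the form
\[
\Phi(\la)=\Phi_\infty(\la)\,U(1/\la)\,\la^{\Sigma}.
\]
Here $U$ is holomorphic and invertible at $0$, and $\Sigma$ is an integral
diagonal matrix. By semicontinuity, $\Sigma$ is bounded independently of $t$
outside a proper analytic subset. We consider only such $t$. Choose
$R=R(t)>2R_0$ so that $\|U(0)^{-1}U(1/\la)-1\|<\frac12$ for $|\la|\ge R/2$.

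\begin{lemma}\label{metric}
There is an integer $c\geq1$, independent of $t$, such that for all large $L$
the bundle $\G$ has a smooth Hermitian metric $h$ on $\C$ with the following
properties.
\begin{enumerate}
\item[(a)] Both $he^{-\chi}$ and $h^\vee e^{-\chi}$ have semi-positive
curvature, where
\[
\chi=c\log(|w|^2+R^2/L^2)+c\log(1+|w|^2).
\]
\item[(b)] On $|w|\ge\frac12$ the metric does not depend on $t$ and $L$. On
$|w|\ge2$ it is the standard metric in the components $\phi_{\be_j}$.
\item[(c)] On $|w|\le\frac12$, the Gram matrix of $\Phi$ and its inverse are
bounded by $L^c$. On each compact subset of the $\la$-plane they are bounded
independently of $L$.
\item[(d)] If a holomorphic section $\phi$ has $L^2$-norm at most $1$ on the
unit disk of the $w$-plane, then $|\phi_{\be_j}|\le c|w|^{-c}$ for
$4R/L\le|w|\le\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_0$ and $h_1$ be the metrics for which $\Phi_\infty U(0)$ and
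$\Phi_\infty L^{-\Lambda}$ are orthonormal. They are constant in the frame
$\Phi_\infty$. Choose a constant basis which is orthonormal for $h_0$ and in
which $h_1={\rm diag}((L/R)^{2s_j})$. For large $L$ we have
$|s_j|\le\|\Lambda\|+1$. In this basis put
\[
h_{\rm mid}={\rm diag}\big(|\la/R|^{2s_j}\big)
=h_1\,{\rm diag}\big(|w|^{2s_j}\big).
\]
This metric is flat.

Let $h_{\rm in}$ be the flat metric for which $\Phi R^{-\Sigma}$ is orthonormal.
Let $h_{\rm out}$ be a fixed metric on $|w|\ge\frac14$ which equals $h_1$ for
$|w|\le\frac12$ and is standard for $|w|\ge2$. We glue $h_{\rm in}$ to
$h_{\rm mid}$ on $R\le|\la|\le2R$ by a fixed cut-off function of $\la/R$. We
glue $h_{\rm mid}$ to $h_{\rm out}$ on $\frac14\le|w|\le\frac12$ by a fixed
cut-off function of $w$.

On the first annulus use the coordinate $\la/R$ and the frame
$\Phi_\infty U(0)$. On the second one use $w$ and $\Phi_\infty L^{-\Lambda}$.
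The metrics being glued, and their inverses, then have $C^2$-norms bounded in
terms of $\Sigma$ and $\Lambda$. So the curvature of $h$ is supported in
$\{R\le|\la|\le2R\}\cup\{\frac14\le|w|\le2\}$, and on each of the two pieces it
is uniformly bounded in the corresponding coordinate. The two terms of $\chi$
dominate it on the two pieces, which proves (a).

Properties (b) and (c) follow from the construction. For (d), apply the mean
value inequality on a disk of radius $|w|/4$, on which the metric is uniformly
equivalent to a constant one. Then use that $w^{\pm\Lambda}$ and
$|w|^{\pm s_j}$ are bounded by a constant times a fixed power of $|w|^{-1}$.
\end{proof}

We use the following case of Ohsawa's extension theorem \cite{Oh}. Let
$\mathcal E$ be a Nakano semi-positive Hermitian holomorphic vector bundle on
$\C^n$, and let $\ell$ be a non-constant affine function. Then every square
integrable holomorphic section $\phi$ on the hyperplane $\ell=0$ has a
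holomorphic extension $\widetilde\phi$ with
\begin{equation}\label{OT}
\int_{\C^n}\frac{|\widetilde\phi|^2}{(1+|\ell|^2)^2}
\le{\rm const}\int_{\ell=0}|\phi|^2 .
\end{equation}
The constant does not depend on the bundle or on the metric.

\subsection{Approximation of the initial data}
The construction depends on a large integer $m$, to be chosen at the end. We
use the following terms for families of sections indexed by $L$, in one or two
variables, with norms taken with respect to $h$.
\begin{itemize}
\item A family is \emph{moderate} if it is $O(L^\kappa)$ on compact subsets of
its domain in the $w$-plane.
\item A family is \emph{negligible} if it is $O(L^{\kappa-m})$ on compact
subsets of the $\la$-plane.
\end{itemize}
In both cases $\kappa$ must be independent of $t$ and $m$. The implied
constants may depend on them.

In the frames $\Phi$, the map $\F^\vee\to\F_0$, the inclusion $\F_0\to\F$ and
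the operator $\partial_\la\colon\F_0\to\F$ have entire coefficients whose
growth is bounded in terms of $\Lambda$ and $\Sigma$. So these coefficients are
polynomials of bounded degree, and the three maps preserve moderate families.
By Cauchy's estimates, so does division by $\la-\mu$ of a section vanishing on
the diagonal. Since \eqref{ode} is Fuchsian at $\infty$, the components of
$y^t$ and $S^t$ in the frames $\Phi$ are also polynomials of bounded degree.
Hence $y^t$ and $S^t$ are moderate on $|w|<1$.

\begin{lemma}\label{approx}
There is a moderate holomorphic section $k(\la,\mu)$ of $\G\boxtimes\G^\vee$ on
$\C^2$, of degree at most $2c$ in each variable, with $k(\la,\la)={\rm id}$.

There is also a linear map $\Pi$ from sections of $\G$ on $|w|<1$ to global
sections of degree at most $2c+m$, such that for moderate $\phi$ the family
$\Pi\phi$ is moderate and $\Pi\phi-\phi$ is negligible.
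\end{lemma}

\begin{proof}
Give $\G\boxtimes\G^\vee$ the product of the metrics in Lemma \ref{metric}(a).
On a curve semi-positivity is the same as Nakano semi-positivity, and the
latter is preserved by pull-backs and tensor products. Apply \eqref{OT} to the
identity on the diagonal $w=w'$, where $w'=\mu/L$. The right-hand side is a
constant times $\int e^{-2\chi}=O(L^{4c})$. By the mean value inequality and
Lemma \ref{metric}(b),(c), the extension $k$ is moderate. At infinity
$e^{-\chi}\sim|w|^{-4c}$, so the finiteness of the left-hand side bounds the
degree by $2c$.

For fixed $\la$, the product $k(\la,\mu)\phi(\mu)$ is a holomorphic function of
$\mu$ with values in the fiber $\G_\la$. We evaluate its Taylor polynomial at
$\mu=\la$:
\[
(\Pi\phi)(\la)=\sum_{j=0}^{m-1}\frac{\la^j}{j!}\,
\partial_\mu^j\big(k(\la,\mu)\phi(\mu)\big)\Big|_{\mu=0}.
\]
Cauchy's estimates on the circle $|\mu|=L/2$ show that $\Pi\phi$ is moderate.
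The full Taylor series sums to $k(\la,\la)\phi(\la)=\phi(\la)$, and for bounded
$\la$ the remainder is $O(L^{\kappa-m})$.
\end{proof}

The next lemma gives sections which are concentrated near the far ends of the
cuts.

\begin{lemma}\label{far}
There is $m_0$, independent of $t$, such that for $m\ge m_0$ and large $L$
there are global sections $\eta_0,\eta_1,\dots,\eta_N$ of $\F_0$, of degree at
most $2c+2m$, which are both moderate and negligible, and satisfy the
following.
\begin{enumerate}
\item[(a)] $\nu_j[\eta_i]=\delta_{ij}$ for $1\le i,j\le N$.
\item[(b)] The function $(\eta_0)_{\be_j}/(w-\zeta_j)^{1/2}$ is bounded away
from $0$ on a disk around $\zeta_j$, uniformly in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{OT} with $n=1$ to $\F_0$ and the point $w=\zeta_i$. We get a
section $\phi^i$ of degree at most $2c$ with
\[
\phi^i_{\be_i}=(1-w/\zeta_i)^{1/2}\big(1+O(w-\zeta_i)\big).
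\]
By Lemma \ref{metric}(b), its $L^2$-norm on $|w|\le3$ is bounded independently
of $t$ and $L$. Hence the $O$-term is uniform, $\phi^i$ is moderate, and Lemma
\ref{metric}(d) applies to it.

Put $q_i(w)=\frac12(w/\zeta_i)(1+w/\zeta_i)$. The section $q_i^m\phi^i$ is
moderate. It is negligible because $q_i(0)=0$. On the segment $[0,\zeta_i]$ the
function $q_i$ increases from $0$ to $1$, and $q_i\le|w|$. On $[0,\zeta_j]$ with
$j\neq i$ we have $|q_i|\le\rho|w|$ for some $\rho<1$.

Shrinking $\Gamma_j$ to the cut, we get
\[
L^{-1}\nu_j[q_i^m\phi^i]=\pm\frac1{2\pi\ii}\int_{\gamma_j}q_i^m\,\phi^i_{\be_j}\,dw .
\]
The part of the cut with $|\la|\le4R$ contributes $O(L^{\kappa-m})$. On the
rest, the estimates are uniform in $t$ and $L$. As $m\to\infty$, the integral
over this part is $O(\rho^m)$ for $j\neq i$. For $j=i$, by Laplace's method, it
is asymptotic to a non-zero constant times $m^{-3/2}$.

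Hence for $m\ge m_0$ and large $L$ the matrix $L^{-1}\nu_j[q_i^m\phi^i]$ has an
inverse which is bounded independently of $L$. Suitable linear combinations of
the $q_i^m\phi^i$ satisfy (a).

Finally take $\eta_0=\sum_iq_i^m\phi^i$. At $\zeta_j$ the function in (b) has
absolute value $1+O(\rho^m)$, and near $\zeta_j$ it is holomorphic and bounded
independently of $L$. This gives (b).
\end{proof}

Now we construct the kernel. Take $\G=\F$ in Lemma \ref{approx} and apply the
map $\F^\vee\to\F_0$ to the second argument of $k$. We get a moderate global
reproducing section $S$, and a kernel $P'=\Sym\delta S$. By Lemma
\ref{propagator}, on $|w|,|w'|<1$ the difference
\[
\Xi=P^t-P'=\Sym\partial_\mu\frac{S^t-S}{\la-\mu}
\]
is holomorphic and moderate. Put
\[
P''=P'+(\Pi\otimes\Pi)\,\Xi .
\]
This is a kernel of degree at most $2c+m$, and $(\la-\mu)^2P''$ is moderate.
The difference
\[
P''-P^t=\big((\Pi-1)\otimes\Pi+1\otimes(\Pi-1)\big)\,\Xi
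\]
is negligible.

The periods of $P''$ in one argument are moderate in the other. Indeed, the
contour $\Gamma_j$ has length $O(L)$, and for each $\mu$ it can be chosen so
that its distance from $\mu$ and from the cuts is bounded below independently
of $L$. In the same way the double periods are $O(L^\kappa)$. Let
$\varpi_0\phi=\sum_{j=1}^N\nu_j[\phi]\,\eta_j$, and put
\[
P_L=(1-\varpi_0)\otimes(1-\varpi_0)\,P''.
\]
This is a normalized kernel of degree at most $2c+2m$. Every term of $P_L-P''$
is the product of some $\eta_j$ and a moderate factor. Therefore
\begin{equation}\label{PL}
(\la-\mu)^2P_L\ \text{is moderate},\qquad P_L-P^t\ \text{is negligible}.
\end{equation}

Finally, using Lemma \ref{approx} for $\G=\F_0$, put
\[
y_L=\Pi y^t+L^T\eta_0 .
\]
The purpose of the second term is to suppress the residues at the far ends.

\subsection{Proof of Proposition \ref{main}}
Call an argument \emph{near} if it lies in a fixed compact subset of the
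$\la$-plane which avoids the $u_j$. Call it \emph{far} if $w$ lies in a fixed
compact subset of a small punctured disk around some $\zeta_j$. Boundary values
on the cuts are allowed. In the estimates for $P_L$ the two arguments are kept
apart, each in its own scale.

Fix $\kappa\ge1$, independent of $t$ and $m$, which is admissible for all the
moderate and negligible families above. By \eqref{PL} and Cauchy's estimates,
we may assume also the following. The components of $P_L$, their primitives
$\int_e^\la P_L$, and their regularized diagonal values are $O(L^\kappa)$
whenever at least one argument is far. Now choose
\[
T=3\kappa+2,\qquad m>\max(m_0,\,T+\kappa,\,N),\qquad K=2c+2m .
\]
None of these numbers depends on $t$.

With this choice, $y_L-y^t$ and $P_L-P^t$ tend to $0$ locally uniformly in the
$\la$-plane, as holomorphic sections of $\F_0$ and $\F\boxtimes\F$. Near
$\zeta_j$ the term $L^T\eta_0$ dominates $\Pi y^t$. So by Lemma \ref{far}(b), for
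large $L$ the section $y_L$ satisfies the non-vanishing condition at all $2N$
endpoints, and
\[
1/(y_L)_{\be_j}=O(L^{-T})
\]
for far arguments close enough to $\zeta_j$. Thus $\pi_L=(y_L,P_L)$ is a point
of $\cP_K$.

We prove the following by induction on $2g-2+n\geq0$. The function
$\omega_{g,n}(\pi_L)$ with $r$ far and $n-r$ near arguments is
$O(L^{r\kappa})$, and for $r=0$ it converges to the function given by the
recursion with initial data $(y^t,P^t)$. This holds for $\omega_{0,2}=P_L$.

Consider \eqref{rec}, and let $r$ be the number of far arguments among the
$\la_I$. We compute each residue as an integral over a circle, which is small
enough not to enclose the other arguments.

At $e=u_j$ the circle is fixed, and the variable $\la$ is near. So
$Q_{g,n}=O(L^{r\kappa})$. The factor in front of $Q_{g,n}$ is $O(1)$ if $\mu$ is
near, and $O(L^\kappa)$ if $\mu$ is far. This is the required bound. If all
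arguments are near, the integrand converges uniformly to the one for
$(y^t,P^t)$.

At $e=b_j$ the circle has length $O(L)$, and $\la$ is far. So
$Q_{g,n}=O(L^{(r+2)\kappa})$, and the factor in front of it is
$O(L^{\kappa-T})$. The residue is
\[
O\big(L^{1+\kappa-T+(r+2)\kappa}\big)=O\big(L^{r\kappa-1}\big).
\]
It satisfies the required bound, and for $r=0$ it tends to $0$.

This completes the induction. By Theorem \ref{milanov}, the limits are the
$n$-point series. \qed

\subsection{Proof of Theorems \ref{t2} and \ref{t3}}
For Theorem \ref{t2} let $B$ be the base of the miniversal deformation. For
Theorem \ref{t3} let $B$ be a small ball around the given point. In both cases
the $n$-point series are holomorphic on $B\times\Omega^n$. In the first case
this uses the theorem of \cite{M2} quoted in the introduction. Let $K$ be as in
Proposition \ref{main}.

Given $t\in B$, choose a sequence $t_s\to t$ of points to which the proposition
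applies. Let $\Omega_s$ be an exhaustion of $\Omega$ by compact sets. For each
$s$ choose $\pi_s\in\cP_K$ such that
\[
|\omega_{g,n}(\pi_s)-\omega_{g,n}(t_s)|<1/s\quad\text{on }\Omega_s^n,
\qquad0<2g-2+n\le s,
\]
for all components in the basis $\be_1,\dots,\be_N$. This is an open condition
on $\pi_s$. So we may assume that $\pi_s$ lies in the dense open set where the
couplings are finite. Then $\omega_{g,n}(\pi_s)\to\omega_{g,n}(t)$ locally
uniformly on $\Omega^n$, for all $g$ and $n$. By Theorem \ref{t1},
$\omega_{g,n}(\pi_s)$ is the analytic continuation of $W_{g,n}$ to $\pi_s$.
\qed

\end{document}
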